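\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SP}{\#\mathrm{P}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{Hecke-type double sums are modular or $\SP$-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a dichotomy for theta series of binary quadratic forms summed over rational cones. Either the coefficients come from Hecke characters, up to a partial theta series, or it is $\SP$-hard under randomized reductions to compute them, even if the factorization of the index is given. For sums of Hecke type the first alternative gives quasimodular forms. The second holds for the double sums of the four tenth order mock theta functions and for the Kronecker--Hurwitz class number sum.
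\end{abstract}
\maketitle

\section{Introduction and statement of results}
Much of what is known about Ramanujan's mock theta functions rests on their expansions as double sums over a cone on which an indefinite quadratic form is positive. Such expansions were found by Andrews \cite{And} for the functions of order five and seven, and by Choi \cite{Choi1,Choi2} for the tenth order functions $\phi$, $\psi$, $X$ and $\chi$. Put $\vartheta_0=\sum_{n\in\Z}(-1)^nq^{n^2}$ and $\vartheta_1=\sum_{n\geq0}q^{n(n+1)/2}$. In the form given in \cite{zwe10}, Choi's identities read
\begin{equation}\label{choi}
\begin{split}
\vartheta_0\,\phi&=\biggl(\sum_{r,s\geq0}-\sum_{r,s<0}\biggr)(-1)^{r+s}q^{r^2+3rs+s^2+r+s},\\
\vartheta_0\,\psi&=\biggl(\sum_{r,s\geq0}-\sum_{r,s<0}\biggr)(-1)^{r+s+1}q^{r^2+3rs+s^2+3r+3s+2},\\
\vartheta_1X&=\biggl(\sum_{r,s\geq0}-\sum_{r,s<0}\biggr)q^{2r^2+6rs+2s^2+r+s},\\
\vartheta_1\,\chi&=\biggl(\sum_{r,s\geq0}-\sum_{r,s<0}\biggr)q^{2r^2+6rs+2s^2+3r+3s+1}.
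\end{split}
\end{equation}
Zwegers \cite{zwe1} showed that sums of this shape become modular after a non-holomorphic correction. As he points out in \cite{zwe10}, identities between them are therefore no harder to prove than identities between modular forms.

One may ask if the analogy extends to the individual coefficients. Some double sums have coefficients that can be read off from the prime factorization of the index. This is so for Hecke's indefinite theta series \cite{Hecke}, and for the series $\sigma(q)$ from the lost notebook, as Andrews, Dyson and Hickerson \cite{ADH} and Cohen \cite{Cohen} discovered. For many modular forms without an explicit formula there is still a polynomial time algorithm, see \cite{Schoof,EC}. (The factorization has to be part of the input, see \cite{BC}.) We will determine which double sums admit such a formula or algorithm.

\begin{definition}\label{def}
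Call a function on a rational vector space \emph{periodic} if it is supported on a lattice and invariant under translation by a sublattice of finite index. A \emph{cone series} is a finite sum of series
\begin{equation*}
\sum_{v\in C\cap\Q^2}\varepsilon(v)P(v)\,q^{Q(v)}.
\end{equation*}
Here $Q$ is a non-degenerate rational binary quadratic form, $\varepsilon:\Q^2\to\Q$ is periodic, $P$ is a polynomial with rational coefficients, and $C=\R_{>0}\,a+\R_{>0}\,b$, with $a,b\in\Q^2$ independent, is a cone on which $Q>0$. All these data may vary from term to term. A cone series is \emph{of Hecke type} if it is a finite sum of series
\begin{equation*}
\biggl(\sum_{v\in C\cap\Q^2}-\sum_{v\in -C\cap\Q^2}\biggr)\varepsilon(v)P(v)\,q^{Q(v)}
\end{equation*}
with $Q$ indefinite. A \emph{partial theta series} is a finite sum of the analogous single sums $\sum_{r>0}\varepsilon(r)P(r)q^{tr^2}$, with $t\in\Q_{>0}$.
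\end{definition}

This class contains the Hecke-type double sums, their companions with a plus sign (such as $\sigma$), sums over sectors for positive definite forms, and sums over the divisors $d$ of $n$ with $d^2/n$ in a rational interval.

For a cone series $\sum c(n)q^n$, \emph{computing $c$} will always mean computing $c(n)$ from the rational number $n$, written in binary, \emph{together with its prime factorization}. We say that $c$ is \emph{$\SP$-hard} if every function in Valiant's class $\SP$ (see \cite{AB}) can be computed, with an oracle for this task, by a probabilistic algorithm that runs in expected polynomial time and never errs. For an algebraic Hecke character $\xi$ of a quadratic field, or of $\Q\times\Q$, we write
\begin{equation*}
\lambda_\xi(n):=\sum_{N\mathfrak a=n}\xi(\mathfrak a).
\end{equation*}
This function is multiplicative. For $\Q\times\Q$ it is a divisor sum $\sum_{de=n}\xi_1(d)\xi_2(e)d^ae^b$, with $\xi_1,\xi_2$ Dirichlet characters.

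\begin{theorem}\label{theo}
Let $f=\sum c(n)q^n$ be a cone series. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Up to a partial theta series, $f$ is a linear combination, with algebraic coefficients, of series
\begin{equation}\label{mult}
\sum_{n\geq1}n^j\lambda_\xi(n)\,q^{tn}\qquad(j\in\Z_{\geq0},\ t\in\Q_{>0}),
\end{equation}
and $c$ can be computed in polynomial time. If $f$ is of Hecke type, then up to a partial theta series it is a sum of quasimodular forms on congruence subgroups.
\item[(b)] The function $c$ is $\SP$-hard.
\end{enumerate}
More precisely, {\rm(a)} holds if $f$ passes the finite test in Definition \ref{bal}, and {\rm(b)} holds if it does not.
\end{theorem}

The two cases exclude each other, unless all of $\SP$ can be computed in expected polynomial time. With that proviso, a sum of Hecke type has an efficient formula for its coefficients only if it is quasimodular up to a partial theta series, and in the whole class no efficient formulas exist beyond those coming from Hecke characters.

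\begin{corollary}\label{cor}
The coefficients of each of the four series $q^{1/5}\vartheta_0\phi$, $q^{-1/5}\vartheta_0\psi$, $q^{1/10}\vartheta_1X$ and $q^{-1/10}\vartheta_1\chi$ are $\SP$-hard. So is the sum of Hurwitz class numbers
\begin{equation*}
n\mapsto\sum_{r^2\leq4n}H(4n-r^2).
\end{equation*}
\end{corollary}

The idea of encoding a subset sum problem in the logarithms of primes is not new. It is the usual way to see that finding a divisor in a given interval is NP-hard under randomized reductions, a fact which the notes to Chapter 2 of \cite{AB} credit to Alon and Kilian. See also Manders and Adleman \cite{MA}. In those problems the interval or the equation is part of the input. Here the series is fixed and only the index varies, and we have to allow for units, polynomial weights and cancellation between different cones and fields. That symmetries between the edges of the cones lead to modularity goes back to Hecke, and appears in the work of Polishchuk \cite{Pol} and Zwegers \cite{zwe1,zweM}. The main content of Theorem \ref{theo} is that every failure of this symmetry forces hardness.

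The method has its limits. The reduction uses random choices to find primes. It says nothing about theta series in three or more variables, nor about the coefficients of the quotients $\phi$, $\psi$, $X$ and $\chi$ themselves.

In Section 2 we write the coefficients as values of a piecewise polynomial function, and show that (a) holds if this function has no jumps. In Section 3 we use a jump to count subset sums, which proves Theorem \ref{theo}. Section 4 contains the proof of Corollary \ref{cor}.

\section{Rewriting the coefficients}
Let $K$ be a quadratic field or $\Q\times\Q$, with ring of integers $\OO$, conjugation $\alpha\mapsto\alpha'$ and norm $N(\alpha)=\alpha\alpha'$. We call $K$ imaginary, real or split accordingly. Every form $Q$ in Definition \ref{def} is isometric over $\Q$ to $tN$ on some $K$, with $t>0$. The pair $(K,t)$ is unique up to multiplying $t$ by a positive norm. Grouping the terms of $f$ by isometry class, we write $f$ as a sum of \emph{components}, each of the form
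\begin{equation}\label{comp}
\sum_{\alpha\in K}w(\alpha,\alpha)\,q^{tN(\alpha)},\qquad w(x,v)=\sum_i\varepsilon_i(x)P_i(v)\mathbf 1_{C_i}(v).
\end{equation}
Here $x\in K$, and $v$ lies in
\begin{equation*}
K^+:=\{v\in K\otimes\R\mid N(v)>0\}.
\end{equation*}
At most one component is split. Averaging $w$ with its conjugate does not change the series, so we assume that $w(x',v')=w(x,v)$. We fix an integer $M\geq1$ such that all $\varepsilon_i$ are supported on $M^{-1}\OO$ and invariant under $M\OO$. Then
\begin{equation}\label{per}
w(x\beta,v)=w(x,v)\qquad\text{for }x\in M^{-1}\OO\text{ and }\beta\in1+M^2\OO.
\end{equation}

Choose $\iota\in K\otimes\R$ with $\iota'=-\iota$ and $\iota^2=\pm1$. Every $v\in K^+$ can be written as $\pm\sqrt{N(v)}\,e^{\theta\iota}$, and we call $\theta=\theta(v)$ its \emph{angle}. If $K$ is imaginary we take the plus sign, and $\theta$ is defined modulo $2\pi$. Otherwise $K^+$ has two connected components, distinguished by the sign, which we denote by $\sgn(v)$. Angles add under multiplication and change sign under conjugation. An \emph{edge} is a boundary ray of some $C_i$ that lies in $K^+$.

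The group $G:=\{g\in K\mid N(g)=1\}$ acts simply transitively on the elements of a given non-zero norm. For $x\in K^\times$ and $v\in K^+$ we define
\begin{equation*}
W(x,v):=\sum_{g\in G}w(gx,gv).
\end{equation*}
If $K$ is imaginary or split, there are only finitely many $g$ with $gx\in M^{-1}\OO$. If $K$ is real, there are finitely many modulo units. In that case the angle is bounded on each $C_i$, because there are no rational isotropic vectors. So the sum is always locally finite in $v$, and $W(x,\cdot)$ is piecewise polynomial, with the pieces separated by rays $g^{-1}\ell$, where $\ell$ is an edge. We have
\begin{equation}\label{inv}
W(gx,gv)=W(x,v)=W(x',v')\qquad(g\in G),
\end{equation}
and for $x\in K\cap K^+$ the coefficient of $q^{tN(x)}$ in \eqref{comp} is $W(x,x)$.

\begin{definition}\label{bal}
For an edge $\ell$, let $J_\ell(x,\cdot)$ be the polynomial that represents $W(x,\cdot)$ next to $\ell$ on the side of larger angle, minus the one on the other side. The component is \emph{balanced} if $J_\ell=0$ for all edges $\ell$. We call $f$ balanced if all its components are.
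\end{definition}

Only those $g$ for which $g\ell$ is an edge contribute to $J_\ell$. There are finitely many of them, since $g$ is determined by $g\ell$. Hence $J_\ell(x,v)$ is a periodic function of $x$ and a polynomial in $v$ with rational coefficients. In particular, it takes a finite computation to check whether $f$ is balanced.

\begin{lemma}\label{easy}
A balanced component satisfies statement {\rm(a)} of Theorem \ref{theo}.
\end{lemma}
\begin{proof}
Redefine $w(x,v)$, for $v$ on an edge, as its limit from the side of larger angle. This changes \eqref{comp} by a partial theta series. By \eqref{inv} the function $W(x,\cdot)$ has no jumps at all, so it is now a polynomial on each connected component of $K^+$. We split $w=\sum_\kappa w_\kappa$ and $W=\sum_\kappa W_\kappa$ according to the degree of homogeneity in $v$. Each $W_\kappa(x,\cdot)$ is again a polynomial on each connected component.

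\emph{Imaginary case.} Let $w_\kappa^\flat(x,\cdot)$ be the orthogonal projection of $w_\kappa(x,\cdot)$, in $L^2$ of the unit circle, onto the homogeneous polynomials of degree $\kappa$. This projection commutes with $G$ and fixes $W_\kappa(x,\cdot)$. So we may replace $w_\kappa$ by $w_\kappa^\flat$ without changing $W$. The component is then a linear combination of series
\begin{equation}\label{im}
\sum_{\alpha\in K^\times}\varepsilon(\alpha)\,\alpha^a\alpha'^{\,b}\,q^{tN(\alpha)},
\end{equation}
with $\varepsilon$ periodic.

\emph{Split case.} On each connected component of $K^+$, let $w^\flat(x,\cdot)$ be the polynomial that agrees with $w(x,\cdot)$ for all large angles. Since $G$ acts on the angle by translations, $W(x,v)=\sum_gw^\flat(gx,gv)$ for large $\theta(v)$. Both sides are polynomials on each connected component, so this holds for all $v$. The component is therefore a linear combination of series
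\begin{equation}\label{sp}
\sum_{\alpha_1\alpha_2>0}\sgn(\alpha_1)^\nu\,\varepsilon(\alpha_1,\alpha_2)\,\alpha_1^a\alpha_2^b\,q^{t\alpha_1\alpha_2}\qquad(\nu=0,1).
\end{equation}
For a series of Hecke type only $\nu=1$ occurs. Then \eqref{sp} is, up to a constant term, a derivative of order $\min(a,b)$ of an Eisenstein series of weight $|a-b|+1$, and so it is quasimodular.

\emph{Real case.} Let $U$ be the group of totally positive units in $1+M^2\OO$, and let $e^{R\iota}$ with $R>0$ be a generator. By \eqref{per} and \eqref{inv}, $W_\kappa(x,\cdot)$ is invariant under $U$. An invariant polynomial is a polynomial in $N(v)$. So $W_\kappa=0$ for odd $\kappa$, and $W_{2j}(x,v)/N(v)^j$ does not depend on the angle. We average over $0\leq\theta\leq R$ and unfold, to find
\begin{equation*}
W_{2j}(x,v)=\frac{N(v)^j}{R}\sum_{g\in G/U}\varepsilon_j^{\sgn(gv)}(gx),\qquad
\varepsilon_j^\pm(x):=\int_\R w_{2j}(x,\pm e^{\theta\iota})\,d\theta .
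\end{equation*}
The functions $\varepsilon_j^\pm$ are periodic and invariant under $U$. Hence the component is a linear combination of series
\begin{equation}\label{re}
\sum_{\alpha\in(K\cap K^+)/U}\sgn(\alpha)^\nu\,\varepsilon(\alpha)\,N(\alpha)^j\,q^{tN(\alpha)}\qquad(\nu=0,1).
\end{equation}
For a series of Hecke type we have $\varepsilon_j^-=-\varepsilon_j^+$, so again only $\nu=1$ occurs. Then \eqref{re} is a $j$-th derivative of a combination of Hecke's indefinite theta series, which are modular forms of weight one \cite{Hecke}.

The passage from \eqref{im}, \eqref{sp} and \eqref{re} to \eqref{mult} is classical. We sort the $\alpha$ by the greatest common divisor of $M\alpha\OO$ and $M^2\OO$, and expand $\varepsilon$ and the sign conditions in multiplicative characters. The characters that are not compatible with the units drop out, and the others extend to Hecke characters. The ideal class is detected by the characters of the class group. Since the coefficients of the component are rational and the $\lambda_\xi(n)$ are algebraic, a $\overline\Q$-linear projection $\C\to\overline\Q$ makes the coefficients of the linear combination algebraic.

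Finally, $\lambda_\xi(n)$ is determined by the values of $\xi$ at the prime ideals dividing $n$. For fixed $K$ these ideals are found in polynomial time \cite{Schoof}. Reduction of binary quadratic forms writes each of them as an element of $K$ times one of a fixed finite set of ideals, which gives the value of $\xi$. The coefficients of a partial theta series are also computable in polynomial time.
\end{proof}

\section{Proof of Theorem \ref{theo}}
We need two known results of Hoheisel type. For (i) see \cite[Chapter IX]{Pra}. Part (ii) is the prime number theorem for narrow sectors, applied to the principal narrow ray class modulo $M^2$; see \cite{Duke,Col}.

\begin{lemma}\label{primes}
Fix $M\geq1$, $\Theta>0$ and a quadratic field $K$. There is a constant $0<b<1/2$ such that the following holds for all large $T$, all $\delta$ with $T^{-b}\leq\delta\leq1$ and all $|\theta_0|\leq\Theta$.
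\begin{enumerate}
\item[(i)] There are $\gg\delta T/\log T$ primes $p\equiv1\pmod{M^2}$ with $|\log(p/T)|\leq\delta$.
\item[(ii)] There are $\gg\delta T/\log T$ elements $\varpi=\sqrt p\,e^{\theta\iota}\in1+M^2\OO$, with $p\in[T,2T]$ a prime and $|\theta-\theta_0|\leq\delta$.
\end{enumerate}
\end{lemma}

Such primes can be found in expected time polynomial in $\log T$. In (ii) the sector lies in a thin trapezium containing $O(\delta T)$ points of $\OO$. We pick points of it at random, test the norm for primality \cite{AKS} and compute the angle numerically. We accept only if the congruence holds, the norm is a prime in $[T,2T]$, and we have verified that $|\theta-\theta_0|\leq2\delta$. Each trial succeeds with probability $\gg1/\log T$. Part (i) is used in the same way. We can also avoid $O(\log T)$ primes that were chosen before.

The second lemma describes what we will compute with the oracle. We write $z_+^e=z^e$ if $z>0$, and $z_+^e=0$ otherwise.

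\begin{lemma}\label{count}
Fix an integer $e\geq0$. For an even $m\geq2$, even integers $a_1,\ldots,a_m$ and an odd integer $y$, define
\begin{equation}\label{S}
S(y):=\sum_s\Bigl(y+\sum_{i=1}^ms_ia_i\Bigr)_+^e,
\end{equation}
where $s$ runs through $\{\pm1\}^m$. Then every function in $\SP$ can be computed in polynomial time with an oracle for $S$. The same is true if $s$ is restricted by $\sum s_i=0$.
\end{lemma}
\begin{proof}
It suffices to count the subsets of a list of positive integers $u_1,\ldots,u_k$ with a given sum $u$. This problem is $\SP$-complete, because the reduction from 3-SAT in \cite[Section 34.5]{CLRS} preserves the number of solutions. Put $A_0=1+\sum u_i$, and assume $0\leq u<A_0$. Let $m=2k$ and
\begin{equation*}
h_i=u_i+3^iA_0,\qquad h_{k+i}=3^iA_0\quad(1\leq i\leq k),\qquad h=u+\sum_{i=1}^k3^iA_0.
\end{equation*}
A set $I$ with $\sum_{i\in I}h_i=h$ contains exactly one of $i$ and $k+i$ for each $i\leq k$. So these sets correspond to the subsets we want to count, and they all have $m/2$ elements.

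Now take $L=2e+2$, $a_i=Lh_i$ and $y=1+L\sum_ih_i-2Lh$. If $I=\{i\mid s_i=1\}$, then
\begin{equation*}
y+\sum_is_ia_i=1+2LD,\qquad D:=\sum_{i\in I}h_i-h.
\end{equation*}
Consider the contribution of $s$ to
\begin{equation*}
\sum_{j=0}^{e+1}(-1)^j\binom{e+1}{j}S(y-2j).
\end{equation*}
If $D<0$, all terms vanish. If $D>0$, all arguments are positive, and we get the $(e+1)$-st difference of a polynomial of degree $e$, which is $0$. If $D=0$, only $j=0$ contributes and we get $1$. So in both versions the expression equals the required count.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo}]
If $f$ is balanced, then (a) follows from Lemma \ref{easy}. Suppose that it is not. We select an unbalanced component $(K,t)$, taking the split one if that is unbalanced. We will use the oracle for $c$ to compute \eqref{S}, for a certain $e$ that depends only on $f$.

\smallskip
\emph{Isolating the component.} Let $\ell$ be an edge with $J_\ell\neq0$. The $x$ with $J_\ell(x,\cdot)\neq0$ contain a coset of a lattice. For every quadratic field $\widetilde K\neq K$ that occurs in $f$, we choose a large prime $\tilde p$ which splits in $K$ and is inert in $\widetilde K$. By the Chinese remainder theorem there is a smaller coset on which $N(x)$ has valuation $1$ at every $\tilde p$. A coset of a lattice meets every open cone, so we can fix such an $x$ in the same connected component of $K^+$ as $\ell$.

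We only ask the oracle for
\begin{equation*}
n=tN(x)\,\Pi,
\end{equation*}
where $\Pi$ is a product of distinct large primes $p=N(\varpi)$, with $\varpi\in1+M^2\OO$. In the split case $\varpi=(p,1)$. We choose these primes ourselves, so we know the factorization of $n$.

A component $(\widetilde K,\tilde t)$ with $\widetilde K\neq K$ a field does not contribute to $c(n)$, because $n/\tilde t$ has odd valuation at the inert prime $\tilde p$. Another component $(K,\tilde t)$ does not contribute, because $t/\tilde t$ is not a norm. If $K$ is a field and $f$ has a split component, then that component is balanced, and we can compute its contribution by Lemma \ref{easy}. So the oracle gives us the coefficient $c_K(n)$ of the selected component.

Every $\alpha\in M^{-1}\OO$ of norm $N(x)\Pi$ can be written uniquely as $\alpha=gx\beta$. Here $g\in G$, $gx\in M^{-1}\OO$, and $\beta$ is a product containing exactly one of $\varpi$ and $\varpi'$ for each $p\mid\Pi$. By \eqref{per} we have $w(\alpha,\alpha)=w(gx,gx\beta)$, and so
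\begin{equation}\label{sum}
c_K(n)=\sum_\beta\Phi(\beta),\qquad\Phi(\beta):=W(x,x\beta).
\end{equation}
The function $\Phi$ does not depend on $n$. From \eqref{inv}, with $g=x/x'$, we get
\begin{equation}\label{sym}
\Phi(\beta')=\Phi(\beta).
\end{equation}

\smallskip
\emph{The jump.} Write $x^{-1}\ell=\R_{>0}\,e^{\theta_*\iota}$. For $\beta=\sqrt{N(\beta)}\,e^{(\theta_*+u)\iota}$, with $u\neq0$ small, we have
\begin{equation}\label{jump}
\Phi(\beta)=\begin{cases}\Phi^-(\beta)&\text{if }u<0,\\ \Phi^-(\beta)+J(\beta)&\text{if }u>0,\end{cases}
\end{equation}
with fixed polynomials $\Phi^-$ and $J\neq0$. Let $\kappa$ be the degree of $J$. The homogeneous part of degree $\kappa$, evaluated at $e^{(\theta_*+u)\iota}$, is a non-zero analytic function of $u$. Let $\gamma u^e$ be its leading term at $u=0$. Then for $N(\beta)\geq1$
\begin{equation}\label{lead}
J(\beta)=\gamma\,N(\beta)^{\kappa/2}\Bigl(u^e+O\bigl(|u|^{e+1}+N(\beta)^{-1/2}\bigr)\Bigr).
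\end{equation}
Since the ray is rational, $\gamma$ and $\theta_*$ can be computed to any precision in polynomial time. From here on, implied constants depend only on $f$ and on the choices made so far.

Let $a_1,\ldots,a_m,y$ be as in Lemma \ref{count}, for this value of $e$. We put
\begin{equation*}
A=|y|+\sum_i|a_i|,\qquad\eta=\frac1{B\,4^mA^{e+1}},\qquad T=\eta^{-B},\qquad z_s=y+\sum_is_ia_i,
\end{equation*}
where $B$ is a sufficiently large fixed integer. Then $\log T$ is polynomial in the size of the input, $T^{-1/2}\leq\eta^{e+1}$, and Lemma \ref{primes} applies with $\delta=\eta^2$.

Below we choose $\Pi\geq T$ and single out terms $\beta_s$ of \eqref{sum} with angles
\begin{equation}\label{angle}
\theta(\beta_s)=\theta_*+\eta z_s+O(m\eta^2).
\end{equation}
Since $z_s$ is odd and $|z_s|\leq A$, formula \eqref{jump} applies to $\beta_s$, and $u$ has the sign of $z_s$. Hence by \eqref{lead}
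\begin{equation}\label{round}
\sum_s\bigl(\Phi(\beta_s)-\Phi^-(\beta_s)\bigr)=\gamma\,\Pi^{\kappa/2}\eta^e\Bigl(S(y)+O\bigl(2^mmA^{e+1}\eta\bigr)\Bigr).
\end{equation}
For large $B$ the error term is less than $1/4$. So if we can compute the left hand side, we get the integer $S(y)$ by rounding.

\smallskip
\emph{The case that $K$ is a field.} By Lemma \ref{primes} (ii) we find $\varpi_0,\ldots,\varpi_m\in1+M^2\OO$, with distinct prime norms in $[T,2T]$, such that
\begin{equation*}
\theta(\varpi_0)=\theta_*+\eta y+O(\eta^2),\qquad\theta(\varpi_i)=\eta a_i+O(\eta^2)\quad(1\leq i\leq m).
\end{equation*}
Let $\Pi$ be the product of their norms. For $s\in\{\pm1\}^m$ we define
\begin{equation*}
\beta_s=\varpi_0\prod_{s_i=1}\varpi_i\prod_{s_i=-1}\varpi_i'.
\end{equation*}
Then \eqref{angle} holds. The terms in \eqref{sum} are the $\beta_s$ and their conjugates, so $\sum_s\Phi(\beta_s)=c_K(n)/2$ by \eqref{sym}. The sum $\sum_s\Phi^-(\beta_s)$ is a fixed linear combination of the numbers
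\begin{equation*}
\sum_s\beta_s^a\beta_s'^{\,b}=\varpi_0^a\varpi_0'^{\,b}\prod_{i=1}^m\bigl(\varpi_i^a\varpi_i'^{\,b}+\varpi_i'^{\,a}\varpi_i^b\bigr),
\end{equation*}
which we can compute in polynomial time. So we know the left hand side of \eqref{round}, and Lemma \ref{count} gives (b).

\smallskip
\emph{The case that $K$ is split.} Now the terms in \eqref{sum} are $\beta=(d,\Pi/d)$, for the positive divisors $d$ of $\Pi$. With $\iota=(1,-1)$ their angle is $\frac12\log(d^2/\Pi)$. The function $\Phi$ has only finitely many pieces. So it equals a fixed polynomial for all large positive angles, and another one for all large negative angles.

By Lemma \ref{primes} (i) we find distinct primes $p_+,p_-,p_1,\ldots,p_m\equiv1\pmod{M^2}$ with
\begin{equation*}
\log p_\pm=m\log T\pm(\theta_*+\eta y)+O(\eta^2),\qquad\log p_i=\log T+2\eta a_i+O(\eta^2).
\end{equation*}
Let $\Pi$ be their product. We sort the divisors $d$ into $4(m+1)$ classes, according to $\gcd(d,p_+p_-)$ and the number $k$ of primes $p_1,\ldots,p_m$ that divide $d$. The sum of a monomial $d^a(\Pi/d)^b$ over a class is a monomial in $p_+$ and $p_-$ times the coefficient of $Z^k$ in
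\begin{equation*}
\prod_{i=1}^m\bigl(p_i^aZ+p_i^b\bigr).
\end{equation*}
So we can sum any fixed polynomial over any class in polynomial time.

If $d$ is divisible by both or by neither of $p_\pm$, then its angle is at least $\frac m2\log T-O(1)$, or at most the negative of this. If $d$ is divisible by exactly one of them, its angle is $(k-\frac m2)\log T+O(1)$. Hence $\Phi$ is given by a single known polynomial on every class, except for the two classes in which exactly one of $p_\pm$ divides $d$ and $k=m/2$. These two are interchanged by $d\mapsto\Pi/d$, so by \eqref{sym} they contribute equally to \eqref{sum}. From $c_K(n)$ we therefore get the sum of $\Phi$ over the one with $p_+\mid d$. Its members are
\begin{equation*}
\beta_s=\Bigl(p_+\prod_{s_i=1}p_i,\ p_-\prod_{s_i=-1}p_i\Bigr),\qquad\sum_is_i=0,
\end{equation*}
and they satisfy \eqref{angle}. We can also sum $\Phi^-$ over this class. So we know the left hand side of \eqref{round}, with $s$ restricted by $\sum s_i=0$, and Lemma \ref{count} again gives (b).
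\end{proof}

\section{Proof of Corollary \ref{cor}}
Let $Q(r,s)=r^2+3rs+s^2$ and $C=\R_{>0}^2$. By \eqref{choi}, each of the four series is, up to sign, equal to
\begin{equation*}
\biggl(\sum_{v\in C}-\sum_{v\in-C}\biggr)\varepsilon(v)\,q^{tQ(v)},
\end{equation*}
with $\varepsilon$ supported on $(a,a)+\Z^2$. For $\phi$ and $\psi$ we have $t=1$, $a=\frac15$ and $a=\frac35$ respectively, and $\varepsilon(r+a,s+a)=(-1)^{r+s}$. For $X$ and $\chi$ we have $t=2$, $a=\frac1{10}$ and $a=\frac3{10}$ respectively, and $\varepsilon(r+a,s+a)=1$.

Let $\ell$ be the ray through $(1,0)$. Because we averaged $w$ with its conjugate, $J_\ell$ is half the sum of the jumps over all rational isometries of $Q$ that map $\ell$ to an edge. These are $\pm1$, $\pm\mu$, $\pm\tau$ and $\pm\tau\mu$, where
\begin{equation*}
\mu(r,s)=(r+3s,-s),\qquad\tau(r,s)=(s,r).
\end{equation*}
The map $\tau$ preserves $C$ and $\varepsilon$, and $\mu$ fixes $\ell$ and interchanges its two sides. So
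\begin{equation*}
\pm J_\ell(x,\cdot)=\varepsilon(x)-\varepsilon(-x)-\varepsilon(\mu x)+\varepsilon(-\mu x).
\end{equation*}
Take $x=(a,1+a)$. The two middle terms vanish, since $2a\notin\Z$, and $-\mu x=(-3-4a,1+a)$. For $X$ and $\chi$ this point is not in the support of $\varepsilon$, so the right hand side is $1$. For $\phi$ it is $(-4+a,1+a)$, and for $\psi$ it is $(-6+a,1+a)$, so the right hand side is $-2$. Hence none of the four series is balanced.

For the last statement we use the Kronecker--Hurwitz relation
\begin{equation*}
\sum_{r^2\leq4n}H(4n-r^2)=\sum_{d\mid n}\max(d,n/d),
\end{equation*}
where $H(0)=-1/12$. Apart from the term $d=\sqrt n$, the right hand side is the $n$-th coefficient of a split cone series. It has weight $\alpha_1$ on the cone $\alpha_1>\alpha_2>0$ and weight $\alpha_2$ on the cone $\alpha_2>\alpha_1>0$. Its only edge is the diagonal, and for $x\in\Z^2$ the jump there is $\pm(\alpha_1-\alpha_2)\neq0$. So this series is not balanced either, and Theorem \ref{theo} applies.\qed

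\end{document}
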